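# Tight space bounds for model-checking bounded-variable first-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Elberfeld and Müller showed that sentences with boundedly many variables and boundedly many quantifier alternations can be checked in space $O(\log|\varphi|\cdot(\log|\varphi|+\log|\mathbf A|))$. We give one algorithm for any number $t$ of quantifier blocks, using space $O((t+\log|\varphi|)\log|\mathbf A|)$. Under their hypothesis that Savitch's theorem is optimal, we prove a matching lower bound on the coefficient of $\log|\mathbf A|$. Their lower bound showed only that this coefficient is unbounded. For two broad classes of sentences we also determine the coefficient for each individual sentence, up to a factor depending only on the number of variables and the arities.

## 1. Introduction

Structures are finite and relational. Formulas are in negation normal form, which is computable in logarithmic space. For an input $(\varphi,\mathbf A)$ we use the following parameters.

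- $n\ge2$ is the size of the universe, and $N\ge n$ is the input length.
- $q$ is the number of quantifier occurrences in $\varphi$.
- $w$ is the *width*: the largest number of free variables of a subformula, taken to be at least 1.
- $t$ is the largest number of maximal blocks of like quantifiers on a branch of the syntax tree.

The class $\Sigma_t^s$ consists of the $\Sigma_t$-formulas with $s$ variables, not necessarily prenex. These have width at most $s$ and at most $t$ blocks. Logarithms are binary. Implied constants are absolute unless a subscript indicates otherwise.

Savitch [16] proved $\mathrm{NL}\subseteq\mathrm{SPACE}(\log^2n)$. Whether this can be improved remains open; see [8]. Our space lower bounds use the same hypothesis as [6]:

> **SO** (Savitch's theorem is optimal): $\mathrm{NL}\not\subseteq\mathrm{SPACE}(o(\log^2 n))$.

### Best previous results

To my knowledge, the best bounds are those of Chen, Elberfeld and Müller [6].

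**Upper bound** [6, Theorems 1.4 and 6.1]. For each fixed $t$, $\Sigma_t$-sentences can be checked in space
$$O_t\big(w\log\|\varphi\|\log n+\log\|\varphi\|\log|\varphi|+\log|\mathbf A|\big),$$
where $\|\varphi\|$ is the number of nodes of the syntax tree. The proof nests one recursion for each block, so its bound is multiplied by $t$.

**Lower bound** [6, Theorems 1.3 and 5.3]. Under SO, $\Sigma_1^2$-sentences cannot be checked in space $f(|\varphi|)+O(\log|\mathbf A|)$ for any $f$. This gives no growth rate for the coefficient of $\log|\mathbf A|$.

For conjunctive queries of bounded arity, H. Chen and Müller [4, 5] proved a qualitative classification under a hypothesis implied by SO. A decidable class is in parameterized logarithmic space exactly when its cores have bounded tree-depth.

### New results

Put
$$\rho(w,t,q)=\min\{\,q,\ \ w\,(t+\log(2+q/w))\,\}.$$

**Theorem 1.** One algorithm decides $\mathbf A\models\varphi$, for all first-order sentences $\varphi$, in space
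$$O\big(\rho(w,t,q)\log n+\log N\big).$$

For boundedly many variables this is $O((t+\log|\varphi|)\log|\mathbf A|)$. The product $t\log|\varphi|$ becomes a sum, and the term $\log^2|\varphi|$ disappears. Equality and constants are allowed in this theorem.

Our lower bounds hold even if each sentence has its own machine. Consider deterministic machines with a read-only input and one binary work tape. Their *memory* is the number of work cells visited plus $\lceil\log N\rceil$ bits for the input head. Structures are given by truth tables, and all arities are positive.

The *space exponent* $\sigma(\varphi)$ is the infimum of all $x$ such that some machine decides $\mathbf A\models\varphi$ with memory at most $x\log n$ for all large $n$. It is at least the largest arity in $\varphi$.

**Theorem 2.** Assume SO. There is $\delta>0$ such that the following hold.

(a) For all $w\ge2$ and $t,q\ge1$, some sentence in $\Sigma_t^w$, with at most $q$ quantifiers and arities at most $w$, has $\sigma\ge\delta\,\rho(w,t,q)$.

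(b) For all $1\le t\le q$, some sentence $\chi_{t,q}\in\Sigma_t^2$ of length $\Theta(q)$, over one unary and one binary symbol, has $\sigma\ge\delta\,(t+\log q)$.

Thus the coefficient in Theorem 1 is optimal in all three parameters simultaneously. Hard-wiring $\chi_{t,q}$ into a model checker gives three consequences under SO, for arbitrary $f$.

- $\Sigma_1^2$ cannot be checked in space $f(|\varphi|)+o(\log|\varphi|)\cdot\log|\mathbf A|$.
- Two-variable logic cannot be checked in space $f(|\varphi|)+o(|\varphi|)\cdot\log|\mathbf A|$.
- The bound of [6, Theorem 1.4], which Theorem 1 extends to $O(\log|\varphi|)$ blocks, does not extend to $\omega(\log|\varphi|)$ blocks.

The third theorem concerns individual sentences. Let $\mathrm{qr}^*(\varphi)$ be the least quantifier rank of a first-order sentence logically equivalent to $\varphi$.

A formula is *self-join-free* if no relation symbol occurs twice. *Connected* formulas are defined inductively:

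- Relational literals are connected.
- If $\theta_1,\dots,\theta_k$ are connected, $k\ge1$, and $z$ is free in each of them, then $\exists z\bigwedge_i\theta_i$ and $\forall z\bigvee_i\theta_i$ are connected. We call these formulas *existential* and *universal*, respectively, and call the $\theta_i$ their *children*.

This is a variant of H. Chen's layered formulas [3]. Pushing quantifiers inwards turns any equality-free sentence into a positive Boolean combination of connected sentences. This does not increase the width, though it may repeat symbols.

For connected formulas, let $\mu$ be 0 on literals. Otherwise let it be 1 plus the sum of the two largest values of $\mu$ among the children, a missing child counting as 0.

**Theorem 3.** Assume SO. Let $\varphi$ be an equality-free sentence whose width and arities are at most $s$. Suppose that $\varphi$ is (i) connected and self-join-free, or (ii) existential positive. Then
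$$\Omega\big(\mathrm{qr}^*(\varphi)/s^2\big)\ \le\ \sigma(\varphi)\ \le\ O\big(\mathrm{qr}^*(\varphi)+s\big).$$
In case (i), moreover, $\sigma(\varphi)=\Theta_s\big(t+\log(1+\mu(\varphi))\big)$.

For fixed $s$, it is therefore optimal on every such sentence, up to a constant factor, to minimize the quantifier rank and then evaluate directly.

**Sources of ideas.** Section 2 builds on the tree balancing of Brent [1] and Ruzzo [15]. Section 3 sharpens a recursion found in Wigderson [17] and in [6], and uses Levin's universal search [12], as [6] does. Section 5 uses the standard core argument, as in Grohe [9]. The main new ingredients are a balancing that works across quantifier blocks and the embedding in Section 4.

## 2. The algorithm

The first lemma is the usual short-circuit evaluation; compare Lynch [13].

**Lemma 4.** A formula of quantifier rank $r$ can be evaluated under a given assignment in additional space $O(r\log n+\log N)$.

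*Proof.* Traverse the syntax tree depth first, keeping one node pointer and one result bit. Leave a conjunction at its first false argument and a disjunction at its first true argument. Then nothing needs to be stored at connectives.

A stack holds the current element for each open quantifier. To read a bound variable, find its binder and count the quantifiers above it. Atoms are evaluated in space $O(\log N)$. ∎

### Weights and contexts

Allow connectives with any number of arguments. For a node $u$, let $\varphi_u$ be its subformula, $X_u$ the free variables of $\varphi_u$, and $t(u)$ its number of blocks.

A *weight* is a map $W$ from nodes to nonnegative integers satisfying the following conditions.

- $W$ vanishes on leaves and does not increase along a branch.
- $W(u)\ge W(v)+1$ if $u$ is a quantifier with child $v$.
- $W(u)\ge W(v)+W(v')$ if $v,v'$ are distinct children of $u$.

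The number of quantifiers in $\varphi_u$ is a weight. On a connected formula, the least weight has value $\mu(\varphi)$ at the root.

Let $v$ lie in the subtree of $u$, and let $S\subseteq A^{X_v}$. Replace $\varphi_v$ by an atom interpreted as $S$. Write $C_{u,v}(S)\subseteq A^{X_u}$ for the relation then defined at $u$.

Call $(u,v)$ *pure* if the path from $u$ to $v$, excluding $v$, does not contain both kinds of quantifier. If this path contains no $\forall$, then
$$C_{u,v}(S)=C_{u,v}(\emptyset)\cup\bigcup_{\beta\in S}C_{u,v}(\{\beta\}).\tag{1}$$
This holds because projection, conjunction with a fixed relation and disjunction with a fixed relation all commute with nonempty unions. Dually, if the path contains no $\exists$, then
$$C_{u,v}(S)=C_{u,v}(A^{X_v})\cap\bigcap_{\beta\notin S}C_{u,v}(A^{X_v}\setminus\{\beta\}).\tag{2}$$

Call a relation *simple* if it or its complement has at most one element.

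### The recursion

There are two kinds of task, each with an assignment $\alpha\in A^{X_u}$.

- $\mathrm{Full}(u)$ asks whether $\alpha$ satisfies $\varphi_u$. Its *size* is $W(u)$.
- $\mathrm{Ctx}(u,v,Y)$, for $(u,v)$ pure and $Y$ simple, asks whether $\alpha\in C_{u,v}(Y)$. Its *size* is $W(u)-W(v)$.

A task of size $M$ is a formula of quantifier rank at most $M$. This is immediate for Full, and for the branch of a Ctx task that ends at $v$. Any other branch leaves the path to $v$ at a connective $z$ and enters a child $y$. If $z'$ is the child of $z$ towards $v$, that branch has at most
$$W(u)-W(z)+W(y)\le W(u)-W(z')\le M$$
quantifiers.

Tasks of size $M\le w$ are *base tasks* and are evaluated directly.

For $M>w$ we choose a node $z$, with $(u,z)$ pure, and write the task as $\alpha\in C_{u,z}(S)$. By (1) or (2), a loop over $\beta\in A^{X_z}$ reduces it to tasks $\mathrm{Ctx}(u,z,\cdot)$ and tests $\beta\in S$. Each such test is evaluated by applying the connective or quantifier at $z$ to tasks for the children of $z$. The choice of $z$ is as follows.

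**For $\mathrm{Full}(u)$.** The nodes in the subtree of $u$ with weight greater than $M/2$ form a path starting at $u$. Let $z$ be the last node of this path for which $(u,z)$ is pure. Let $S$ be the relation defined by $\varphi_z$.

The tasks $\mathrm{Ctx}(u,z,\cdot)$ have size less than $M/2$. The other calls are $\mathrm{Full}(y)$ for the children $y$ of $z$, and there are two cases.

- If $z$ ends the path, these calls have size at most $M/2$.
- Otherwise $z$ is a quantifier, and an opposite quantifier occurs above it on the path. These calls then have size at most $M$ and satisfy $t(y)\le t(u)-1$.

**For $\mathrm{Ctx}(u,v,Y)$.** Let $z$ be the last node on the path from $u$ to $v$ with $W(u)-W(z)\le M/2$. Then $z\ne v$. Let $z'$ be its child towards $v$, and put $S=C_{z,v}(Y)$.

The calls $\mathrm{Ctx}(u,z,\cdot)$ and $\mathrm{Ctx}(z',v,Y)$ have size at most $M/2$. Every other child $y$ of $z$ gives a call $\mathrm{Full}(y)$ of size $W(y)\le W(z)-W(z')\le M$.

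**Depth.** Give a non-base task with top node $u$ and size $M$ the potential
$$2t(u)+2\log(M/w)+\begin{cases}1&\text{for Ctx,}\\0&\text{for Full.}\end{cases}$$
This is positive. By the cases above, it drops by at least 1 at every call to another non-base task. If the root has weight $W_0$, the recursion therefore has depth
$$O\big(t+\log(2+W_0/w)\big).\tag{3}$$

**Proposition 5.** For every weight, $\mathrm{qr}^*(\varphi)=O\big(w\,(t+\log(2+W_0/w))\big)$.

*Proof.* Unfold the recursion into a formula, using fresh variables for the assignments and equalities for the simple relations. Each level nests at most $w+1$ quantifiers, and base tasks have rank at most $w$. Now apply (3). ∎

**Proof of Theorem 1.** The parameters $w,t,q$ are computable in logarithmic space. Lemma 4 gives space $O(q\log n+\log N)$, so it remains to achieve the second term of the minimum. Run the recursion with binary connectives, taking the number of quantifiers as the weight.

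A stack frame stores the following:

- the assignment $\alpha$ and the simple relation, if there is one;
- the loop assignment $\beta$ and one element for a quantifier at $z$;
- $O(1)$ control bits, including which kind of call is in progress and for which child.

This takes $O(w\log n)$ bits.

*Frames store no nodes of the formula.* The nodes of a called task are determined by those of its caller and the caller's control bits. They can be computed from these in space $O(\log N)$, since weights and purity can. Whenever the current nodes are needed, we start at the root and replay the control bits on the stack, keeping only $O(1)$ node pointers.

Base tasks take space $O(w\log n+\log N)$ by Lemma 4. By (3), the total is $O\big(w(t+\log(2+q/w))\log n+\log N\big)$. ∎

## 3. The cost of bounded distance

In a digraph $G=(V,E)$, let $D_k(u,v)$ mean that there is a path of length at most $k$ from $u$ to $v$. Thus $D_0$ is equality, and
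$$D_{k+k'}(u,v)\iff\exists x\,\big(D_k(u,x)\wedge D_{k'}(x,v)\big).\tag{4}$$

Let $\mathrm{DIST}_K$ be the problem of deciding $D_K(a,b)$ from $a$, $b$ and the adjacency matrix of $G$. Define $\sigma(\mathrm{DIST}_K)$ as for sentences, with $n=|V|$. It is at least 2.

**Lemma 6.** Under SO there is $\delta_0>0$ with $\sigma(\mathrm{DIST}_K)\ge\delta_0\log K$ for all $K\ge1$.

*Proof.* Suppose not. Then for every $\varepsilon>0$ there are $K\ge2$ and a machine for $\mathrm{DIST}_K$ with memory at most $\varepsilon\log K\log n$ for large $n$. In particular $\varepsilon\log K\ge2$.

The relation $D_{K^{i+1}}$ is $D_K$ computed in the graph with edge relation $D_{K^i}$. So we can decide reachability by simulating the machine recursively to depth $\lceil\log n/\log K\rceil$. Each level stores a configuration and $O(\log n)$ further bits. The total space is $O(\varepsilon\log^2n)$ for large $n$.

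Apply this algorithm to the layered graph on $V\times\{0,\dots,n\}$ with edges $(u,i)\to(v,i+1)$ whenever $D_1(u,v)$. We obtain a machine $M_\varepsilon$ that decides $D_i(a,v)$ on input $(G,a,v,i)$, for $0\le i\le n$. For large $n$ it uses at most $C\varepsilon\log^2n$ binary cells, with $C$ independent of $\varepsilon$.

We now combine these machines, although we may be unable to compute their descriptions. On input $(G,a,b)$, for $j=1,2,\dots$, try every machine with a description of length at most $j$. Allow it $j$ work cells, and cut off looping runs with a counter of $O(j+\log n)$ bits. Check that it halts on every $(G,a,v,i)$ and that its answers $d_i(v)$ satisfy
$$d_0(v)\iff v=a,\qquad d_{i+1}(v)\iff\exists u\,\big(d_i(u)\wedge D_1(u,v)\big)\quad(i<n).$$
Recompute answers whenever they are needed. For the first machine that passes, output $d_n(b)$.

The recurrence has a unique solution, so the output is correct. Any correct machine eventually passes, so the search terminates. Stage $j$ uses space $O(j+\log n)$. For every $\varepsilon$ and all large $n$, the search ends by stage $\lceil C\varepsilon\log^2n\rceil$.

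Hence a single machine decides reachability in space $o(\log^2n)$. Reachability is NL-complete, so this contradicts SO. ∎

## 4. Embedding bounded distance into connected formulas

This section is unconditional. All formulas in it are connected and have width at most $s$. Rename bound variables apart, and put $c=2s+5$.

Given $(G,a,b)$, let each variable $x$ range over its own domain
$$\Omega_x=\Lambda_x\times V^c.$$
Here $\Lambda_x$ is a finite nonempty set of *modes*, independent of $G$. The vertex coordinates $x.1,\dots,x.c$ are the *registers* of $x$. We also regard $a$ and $b$ as registers. A register is *visible* in $\theta$ if it is $a$, $b$, or a register of a free variable of $\theta$.

A *test* is a Boolean combination of conditions "$x$ has mode $\lambda$", $r=r'$ and $E(r,r')$, where $r,r'$ are registers. A *link* is a test that involves at most two registers and no modes. For example, $D_0(r,r')$ and $D_1(r,r')$ are links.

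Fix mode sets for the free variables of $\theta$. We say that $\theta$ *realizes* a condition $F$ if we can

- choose mode sets for its bound variables, and
- replace each literal occurrence by a test on that literal's variables and $a,b$,

so that the result is equivalent to $F$ for all $(G,a,b)$ and all values of the free variables.

Every formula realizes true and false. Let $\theta^d$ be obtained by exchanging $\exists$ with $\forall$ and $\wedge$ with $\vee$. Then $\theta$ realizes $F$ exactly when $\theta^d$ realizes $\neg F$.

**Lemma 7.**

(a) Suppose $x$ is free in $\theta$, and $\theta$ realizes $F_\lambda$ for each $\lambda\in\Lambda_x$. Then $\theta$ realizes the condition that equals $F_\lambda$ whenever $x$ has mode $\lambda$.

(b) If $\theta$ is a literal or is universal, the conditions it realizes are closed under finite conjunction.

(c) Every $\theta$ realizes any conjunction, and any disjunction, of at most $c$ links on its visible registers.

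*Proof.* All three statements are clear for literals.

(a) Use induction on size. By duality, assume $\theta=\exists z\bigwedge_i\theta_i$. Let $\Lambda_z$ be the disjoint union of the mode sets used for $z$ in the given realizations. Label each mode by the $\lambda$ it came from. The old tests still make sense over this larger mode set.

Since $z$ is free in every child, induction applied to $z$ lets each child behave as in realization $\lambda$ on the modes labelled $\lambda$.

Choose one child in which $x$ is free. Applying induction first to $x$ and then to $z$, we can additionally make this child false whenever the mode of $x$ differs from the label of the mode of $z$. Then only the modes with the right label contribute to $\exists z$, as required.

(b) Let $\theta=\forall z\bigvee_i\theta_i$. Take the disjoint union of the mode sets for $z$ in the given realizations. By (a), each child can follow the corresponding realization on each part. Universal quantification over the union gives the conjunction.

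(c) Use induction on size. By duality it suffices to treat conjunctions.

First let $\theta=\exists z\bigwedge_i\theta_i$, and consider the $j$th link $L_j(r,r')$. If both registers are visible in one child, give the link to that child. Otherwise give $r=z.j$ to a child that sees $r$, and give $L_j(z.j,r')$ to a child that sees $r'$. Each child receives at most $c$ links and realizes their conjunction by induction.

If $\theta$ is universal, apply the case just proved to $\theta^d$ and the negation of one link. This shows that $\theta$ realizes every single link. Now use (b). ∎

We say that $\theta$ *spans* $K$ if it realizes $D_k(r,r')$ for all $0\le k\le K$, all visible registers $r,r'$, and all mode sets of its free variables. By Lemma 7(c), every formula spans 1.

**Lemma 8.** If a child $\theta_1$ of $\theta$ spans $K$, then $\theta$ spans $K$. If in addition $\theta$ is existential and $\theta_1$ is universal, then $\theta$ spans $2K$.

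*Proof.* Let $z$ be the variable bound at the root of $\theta$, and give it one mode.

If $r$ is visible in $\theta_1$, put $\tilde r=r$. Otherwise put $\tilde r=z.1$ and give the equation $r=z.1$ to a child that sees $r$. Define $\tilde r'$ in the same way using $z.2$.

If $\theta$ is existential, each child other than $\theta_1$ realizes the conjunction of its equations. If $\theta$ is universal, each such child realizes the disjunction of their negations. Let $\theta_1$ realize $D_k(\tilde r,\tilde r')$. In both cases $\theta$ realizes $D_k(r,r')$.

For the second statement, let $k\le2K$. By Lemma 7(b), $\theta_1$ can instead realize
$$D_{\lfloor k/2\rfloor}(\tilde r,z.3)\wedge D_{\lceil k/2\rceil}(z.3,\tilde r').$$
Now apply (4). ∎

Lemma 8 handles alternation. To handle size, define $\nu$ by three rules.

- On a literal, $\nu$ is 0.
- On a universal formula, $\nu$ is the largest value among the children.
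- On an existential formula, $\nu$ is 1 plus the sum of the two largest values among the children, a missing child counting as 0.

We claim that
$$1+\mu(\theta)\le(1+\nu(\theta))\,(1+\nu(\theta^d)).\tag{5}$$
This is clear for literals. Otherwise, by symmetry, assume $\theta$ is existential. Let $\theta_1,\theta_2$ be its children of largest $\mu$, treating a missing child as a literal. By induction,
$$1+\mu(\theta)=\sum_{i=1}^2(1+\mu(\theta_i))\le\big(2+\nu(\theta_1)+\nu(\theta_2)\big)\big(1+\nu(\theta^d)\big).$$
The first factor is at most $1+\nu(\theta)$, which proves (5).

**Lemma 9.** Every $\theta$ spans $\nu(\theta)$.

*Proof.* Use induction on size. Literals are immediate, and the universal case follows from Lemma 8. Let $\theta$ be existential.

*Decomposition.* At each existential subformula, *select* two children of largest $\nu$, or the only child if there is just one. Let $Z$ be the smallest set of nodes that contains the root and every selected existential child of a member. Write $z_v$ for the variable bound at $v\in Z$, and give it one mode.

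A *piece at $v$* is a child of $v\in Z$ that is not in $Z$. Every piece at $v$ has $z_v$ free, and selected pieces are literals or universal. Moreover,
$$\theta\equiv\exists (z_v)_{v\in Z}\bigwedge_{\text{pieces }\pi}\pi,\qquad \nu(\theta)=|Z|+\sum_{\text{selected pieces }\pi}\nu(\pi).\tag{6}$$

*A tree of bounded degree.* Let $v\in Z$ have parent $p$. The variable $z_p$ is free in the subformula at $v$. It is therefore free in a piece at some $y\in Z$ in the subtree of $v$. Choose one such piece, add the edge $\{p,y\}$, and say that the piece *carries* this edge. Both $z_p$ and $z_y$ are free in the carrier.

Each node is joined by exactly one edge to the subtree of each of its children in $Z$. By induction from the leaves, the edges form a spanning tree $T$ of $Z$.

A node $y$ has at most two edges to descendants. If it has an edge to an ancestor $p$, then $z_p$ is free in the subformula at $y$, so there are at most $s$ such edges. Hence $T$ has maximum degree at most $s+2$, and each piece carries at most $s$ edges.

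*A chain of registers.* Let $r,r'$ be visible in $\theta$. Choose pieces $\pi,\pi'$ that see $r,r'$ respectively, located at nodes $y,y'$. Take a walk in $T$ from $y$ to $y'$ that visits every node and uses each edge at most twice. It visits each node at most $s+3$ times.

Build a sequence $r=r_0,r_1,\dots,r_J=r'$ by following this walk. At each visit to $v$, append an unused register of $z_v$. At the first visit to $v$, append one more unused register of $z_v$ for each selected piece at $v$. This uses at most $s+5\le c$ registers of each variable.

Assign to each step $(r_{i-1},r_i)$ a piece that sees both registers, and a capacity:

| Step | Piece | Capacity |
|---|---|---|
| first or last step | $\pi$ or $\pi'$, respectively | 1 |
| step along an edge of $T$ | the carrier of the edge | 1 |
| extra step for a selected piece $\eta$ | $\eta$ | $\nu(\eta)$ |

There are at least $|Z|+1$ steps of the first two kinds. By (6), the total capacity is at least $\nu(\theta)$. Given $k\le\nu(\theta)$, choose integers $k_i\ge0$, within the capacities, whose sum is $k$.

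Each piece can realize the conjunction of the conditions $D_{k_i}(r_{i-1},r_i)$ assigned to it. It receives at most $2s+2\le c$ conditions of the first two kinds. These are links, so Lemma 7(c) applies. A selected piece receives one further condition, which it realizes by induction and conjoins by Lemma 7(b).

The registers $r_1,\dots,r_{J-1}$ are distinct and existentially quantified. By (4) and (6), $\theta$ realizes $D_k(r,r')$. ∎

**Proposition 10.** Every connected sentence $\theta$ with $t$ blocks realizes $D_K(a,b)$ or its negation, for some $K\ge1$ with
$$4(1+\log K)\ge t+\log(1+\mu(\theta)).$$

*Proof.* A branch with $t$ blocks passes from an existential formula to a universal child at least $\lfloor(t-1)/2\rfloor$ times. By Lemma 8, $\theta$ spans $2^{\lfloor(t-1)/2\rfloor}$. Put
$$K=\max\{2^{\lfloor(t-1)/2\rfloor},\ \nu(\theta),\ \nu(\theta^d)\}.$$
Together with Lemma 9, this shows that $\theta$ or $\theta^d$ spans $K$. Finally, $t\le2+2\log K$, and (5) gives $\log(1+\mu(\theta))\le2\log(1+K)\le2+2\log K$. ∎

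## 5. Proofs of the lower bounds

**Lemma 11.** Assume SO. Let $\varphi$ have largest arity $h$, and let $\gamma\ge1/h$. Suppose a map $(G,a,b)\mapsto\mathbf B$ reduces $\mathrm{DIST}_K$ or its complement to deciding $\mathbf B\models\varphi$. Suppose also that $|B|=\Theta_\varphi(n^\gamma)$ and that, for large $n$, each bit of $\mathbf B$ is computable in space $O(\gamma h\log n)$. Then
$$\sigma(\varphi)=\Omega\big((1+\log K)/\gamma\big).$$

*Proof.* Simulate a machine for $\varphi$, computing its input bits on demand. Since $\sigma(\varphi)\ge h$, this gives
$$\sigma(\mathrm{DIST}_K)=O(\gamma\sigma(\varphi)+\gamma h)=O(\gamma\sigma(\varphi)).$$
Now use Lemma 6 and $\gamma\sigma(\varphi)\ge1$. ∎

In each reduction below, a bit of $\mathbf B$ is computed by decoding a tuple into modes and registers and evaluating a test. The tests are part of the finite control. So the space condition of Lemma 11 holds with an absolute constant.

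### Proof of Theorem 2

For $1\le\tau\le m$, choose quantifiers $Q_1,\dots,Q_m$ that form $\tau$ blocks, with $Q_1=\exists$. Define $\chi_{\tau,m}=\exists x_1(P(x_1)\wedge\xi_2)$, where for $2\le i\le m$
$$\xi_i=\begin{cases}\exists x_i\,(R(x_{i-1},x_i)\wedge\xi_{i+1})&\text{if }Q_i=\exists,\\ \forall x_i\,(\neg R(x_{i-1},x_i)\vee\xi_{i+1})&\text{if }Q_i=\forall,\end{cases}$$
and $\xi_{m+1}$ is omitted. Two variable names suffice, and the length is then $\Theta(m)$. The sentence is connected and has $\mu=m$.

Take the realization from Proposition 10, with $s=2$ and $c=9$. Let $B$ be the disjoint union of the domains $\Omega_{x_i}$. Choose
$$P\subseteq\Omega_{x_1},\qquad R\subseteq\bigcup_{i\ge2}\Omega_{x_{i-1}}\times\Omega_{x_i}$$
so that each literal agrees with its test on the corresponding domains. The guards $P$ and $R$ confine each $x_i$ to $\Omega_{x_i}$, so this is a reduction. Lemma 11 with $\gamma=9$ gives $\sigma(\chi_{\tau,m})=\Omega(\tau+\log(1+m))$. This proves (b).

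For (a), replace each variable by an $\ell$-tuple of variables. The new sentence has $\ell m$ quantifiers, $\tau$ blocks, at most $2\ell$ variables, and largest arity $\ell$ or $2\ell$.

Pad $B$ with isolated elements to the next perfect $\ell$th power $p^\ell$, and identify it with $\{1,\dots,p\}^\ell$. This gives a reduction to the new sentence with universe size $p$. Lemma 11 with $\gamma=9/\ell$ yields
$$\sigma=\Omega\big(\ell\,(\tau+\log(1+m))\big).\tag{7}$$

Choose $\ell=\min\{q,\lfloor w/2\rfloor\}$, $m=\lfloor q/\ell\rfloor$ and $\tau=\min\{t,m\}$.

- If $t\ge m$, then $\ell\tau=\ell m\ge q/2$.
- If $t<m$, then $\tau=t$ and $m\ge2$. Hence $\ell=\lfloor w/2\rfloor\ge w/3$. Also $1+m\ge\max\{3,2q/w\}$, so $(1+m)^2\ge2+q/w$.

In both cases (7) is $\Omega(\rho(w,t,q))$. ∎

### Proof of Theorem 3

The upper bound follows by applying Lemma 4 to an equivalent sentence of rank $\mathrm{qr}^*(\varphi)$.

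For a connected sentence $\theta$ of width at most $s$, Propositions 5 and 10 give a realization of $D_K(a,b)$ or its negation with
$$\mathrm{qr}^*(\theta)=O\big(s\,(t+\log(1+\mu(\theta)))\big)=O\big(s\,(1+\log K)\big).\tag{8}$$

**Case (i).** Apply this to $\theta=\varphi$. Let $\Lambda$ be a largest mode set, and put $B=\Lambda\times V^c$. Surjections $\Lambda\to\Lambda_x$ induce surjections $B\to\Omega_x$.

Each relation symbol occurs once. We can therefore interpret it so that its literal holds exactly when its test holds on the images of its variables. By surjectivity, quantifying over $B$ has the same effect as quantifying over $\Omega_x$.

Lemma 11 with $\gamma=c$ gives $\sigma(\varphi)=\Omega((1+\log K)/s)$. Together with Proposition 10, (8) and the upper bound, this proves both claims for case (i).

**Case (ii).** Distributing the disjunctions expresses $\varphi$ as a disjunction of conjunctive queries of width at most $s$. Choose such a representation with the fewest atom occurrences. Remove vacuous quantifiers and rename variables apart.

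For a disjunct $\psi$, let $\mathbf C_\psi$ be its canonical structure, whose elements are the variables and whose tuples are the atoms. By Chandra and Merlin [2], $\mathbf B\models\psi$ exactly when there is a homomorphism $\mathbf C_\psi\to\mathbf B$.

Minimality has three consequences.

- No disjunct implies another.
- No disjunct repeats an atom.
- Every endomorphism of $\mathbf C_\psi$ is an automorphism. Otherwise its image would miss a variable, and the atoms containing that variable could be deleted.

Push quantifiers inwards, past the conjuncts that do not contain their variable. Each disjunct becomes a conjunction of connected sentences of width at most $s$. Among all these sentences, let $\theta$ have the largest $\mathrm{qr}^*$, and let $\psi$ be its disjunct. Then $\mathrm{qr}^*(\varphi)\le\mathrm{qr}^*(\theta)$.

Take the realization for $\theta$ in (8). Extend it to $\psi$ by giving all other variables one mode and all other atoms the test true.

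Let $B$ be the disjoint union of the domains $\Omega_x$ of the variables of $\psi$. For each atom $R(\bar x)$ of $\psi$, put into $R^{\mathbf B}$ the values of $\bar x$, in their respective domains, that pass its test. Sending $\Omega_x$ to $x$ defines a homomorphism $g:\mathbf B\to\mathbf C_\psi$.

If the realized condition holds, then $\mathbf B\models\psi$, so $\mathbf B\models\varphi$.

Conversely, suppose $\mathbf B$ satisfies a disjunct $\psi'$. Then there are homomorphisms $\mathbf C_{\psi'}\to\mathbf B\to\mathbf C_\psi$. Hence $\psi$ implies $\psi'$, and so $\psi'=\psi$.

Take a homomorphism $f:\mathbf C_\psi\to\mathbf B$. Since $g\circ f$ is an automorphism, we may precompose $f$ with its inverse and assume that $g\circ f$ is the identity. Now $f(x)\in\Omega_x$ for every $x$. The image of each atom must have been inserted for that same atom, so it passes that atom's test. Thus the realized condition holds.

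Lemma 11 with $\gamma=c$, together with (8), gives $\sigma(\varphi)=\Omega(\mathrm{qr}^*(\varphi)/s^2)$. ∎

## 6. Scope and a further consequence

**A hypothesis is needed.** Model-checking with a fixed number of variables is in P. If $\mathrm L=\mathrm P$, the space exponents in Theorem 2(b) are therefore bounded. Proving that statement unconditionally would separate L from P. Our tightness claims concern the coefficient of $\log n$ as $n$ grows with the sentence fixed.

**Theorem 3 cannot cover all sentences.** Three variables suffice to say "every vertex has at most one successor, and there is a walk of length $k$". These sentences are pairwise inequivalent over a fixed vocabulary, so their values of $\mathrm{qr}^*$ are unbounded. Their space exponents are bounded, because a machine can follow successors. Whether connectedness can be dropped from case (i) is left open.

**Formula size.** Kush and Rossman [11] ask for a natural assumption under which colored subgraph isomorphism for a pattern $H$ requires Boolean formulas of size $n^{\Omega(\mathrm{td}(H))}$, where $\mathrm{td}$ is tree-depth. For patterns of bounded treewidth, our reduction derives this from the conjecture, recalled in [11], that $\mathrm{DIST}_K$ requires formulas of size $n^{\Omega(\log K)}$.

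Indeed, let $H$ have treewidth less than $s$ and no isolated vertices. Let $\varphi_H$ be its conjunctive query, with a separate symbol for each edge. This query can be written with $s$ variables [10], and its canonical structure is a core.

By Rossman [14], a sentence preserved under homomorphisms on all structures has an existential positive equivalent of the same rank. Also by [14], a conjunctive query of rank $r$ has a canonical structure of tree-depth at most $r$. Hence $\mathrm{qr}^*(\varphi_H)\ge\mathrm{td}(H)$.

With $a,b$ fixed, each bit produced in case (ii) depends on $O_H(1)$ edges of $G$. A formula of size $|B|^x$ for $\varphi_H$ therefore gives one of size $O_H(n^{cx})$ for $\mathrm{DIST}_K$. By (8), the conjecture forces $x\ge\Omega(\mathrm{td}(H)/s^2)-O(1)$. For this special case, a suitable bounded-degree tree could also be obtained from the tree-depth obstructions of [7].
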